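# Momentum diffusion beyond the last resonance in optically induced random potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a wave in one dimension in a potential that is random in space and time and is proportional to the intensity of a paraxial speckle beam. When the angular spectrum of the speckle is bounded, the standard momentum diffusion coefficient vanishes at large momentum, and the spreading in momentum has been predicted to saturate. We prove that diffusion continues beyond the last resonance. At any fixed strength of the potential, a fast beam obeys a Fokker–Planck equation with $D(p)=D_7|p|^{-7}$, where $D_7>0$ is an explicit four-wave integral. The $m$-th moment of the momentum grows at most as $t^{m/9+\varepsilon}$. For beams with power-law spectral tails, its time average grows at least as $t^{(m-8)/9-\varepsilon}$. Thus neither saturation nor the generic $t^{2/5}$ law for the energy holds. The proofs concern the wave equation itself and use no ray, Markov or weak-coupling approximation.

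## I. Introduction

Static disorder localizes waves in one dimension [1]. Localization can be observed with paraxial light, for which the propagation distance acts as time and an optically written refractive index acts as the potential [2]. When the written pattern changes along the beam, localization is lost and the angular spectrum of the beam broadens [3].

The usual description of this broadening is a Fokker–Planck equation whose diffusion coefficient is quadratic in the potential [4]. For generic potentials it gives $D(p)\sim|p|^{-3}$, and hence $\langle p^2\rangle\sim t^{2/5}$ and $\langle x^2\rangle\sim t^{12/5}$ [5,6]. Krivolapov, Levi, Fishman, Segev and Wilkinson [7] observed that optical potentials are not generic. For a writing beam with angular spectrum $S(k)$ and a potential of strength $g$, they found

$$D_{\rm QL}(p)=4\pi g^2\int S(k)\,S(2p-k)\,|k-p|\,dk .$$

If $S$ vanishes for $|k|>k_R$, there are no first-order Chirikov resonances beyond $k_R$, and $D_{\rm QL}$ vanishes there. They concluded that the growth of momentum saturates. Krivolapov and Fishman later assigned such potentials to a universality class in which $D$ decays faster than every power [8].

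We show that the diffusion coefficient of the wave decays as a power. A fast wave has local wavenumber $\sqrt{p^2-2V}\approx p-V/p-V^2/2p^3$, so it responds to the effective potential $V+V^2/2p^2$. It changes its energy through fluctuations of the spatial integral of this potential. The first term is ineffective because the writing beam conserves its power. No conservation law protects the second term. Its relative amplitude $p^{-2}$ turns the generic $p^{-3}$ into $p^{-7}$.

Higher-order processes play a similar role elsewhere. They localize waves beyond the effective mobility edge of a static speckle [9], and they produce friction on an impurity in a one-dimensional quantum liquid [10]. Rigorous work on stochastic acceleration has treated weak mixing forces [11] and models with independent collisions [12]. Energy growth for random Schrödinger equations has been proved on the torus [13]. Those results do not cover the optical potential, which is non-Gaussian, has slowly decaying time correlations, and is determined for all times by the initial writing field. We are not aware of an earlier derivation of the $p^{-7}$ law for it.

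In Section II we state the results and derive the Fokker–Planck equation with error bounds. The derivation adapts oscillation-centre transformations [14], perturbed test functions [15], Zwanzig's projection [16] and Combes–Thomas weights [17]. In Section III we apply it to the spreading of beams. Section IV summarizes the results and their limits.

## II. A wave in a paraxial speckle potential

### The model and the results

The probe beam satisfies

$$i\partial_t\psi=\Big(\frac{p^2}{2}+V\Big)\psi,\qquad V=g\,(|\Phi|^2-1),\qquad \psi(0)=\varphi,\quad\|\varphi\|=1, \tag{1}$$

where $p=-i\partial_x$ and $g\neq0$ is any fixed real number. The writing field is

$$\Phi(x,t)=\int G(x-y,t)\,dW(y),\qquad G(x,t)=\int\sqrt{\frac{S(k)}{2\pi}}\;e^{i(kx-k^2t/2)}\,dk, \tag{2}$$

with $W$ a complex white noise. We assume that $\int S=1$ and that $\sqrt S$ is smooth and supported in $[-k_R,k_R]$. This is the optical potential of [7] in the limit of infinitely many plane waves, with $|g|=\sigma^2$.

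We write $\mathbb E$ for the disorder average and $\langle f\rangle_t=\mathbb E\,(\psi(t),f\psi(t))$. Define

$$D(p)=\frac{D_7}{|p|^7},\qquad D_7=\pi g^4\!\int S(k)S(k+\kappa_1)S(k+\kappa_2)S(k+\kappa_1+\kappa_2)\,\kappa_1^2\kappa_2^2\;dk\,d\kappa_1d\kappa_2 . \tag{3}$$

For every admissible spectrum, $D_7>0$.

**Theorem 1.** *Let $\varphi=e^{iPx}\varphi_0$, with $\hat\varphi_0\in C_c^\infty$ fixed. Let $f(p)=f_0(p/P)$ with $f_0\in C_c^\infty(0,\infty)$, and fix $0<\delta<1$ and $\varepsilon>0$. As $P\to\infty$, uniformly for $0\le t\le P^{9-\delta}$,*

$$\langle f\rangle_t-\langle f\rangle_0=\int_0^t\langle (Df')'\rangle_s\,ds+O\big(P^{-2+\varepsilon}+tP^{-10+\varepsilon}\big). \tag{4}$$

*Moreover, uniformly for $P^{7+\delta}\le t\le P^{9-\delta}$,*

$$\langle(p-P)^2\rangle_t=2D(P)\,t\,(1+o(1)). \tag{5}$$

**Theorem 2.** *Let $m>0$ and $\varepsilon>0$.*

*(i) If $|\hat\varphi(q)|^2\le C(1+|q|)^{-\alpha}$ for some $\alpha>m+1$, then for $t\ge1$*

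$$\langle|p|^m\rangle_t\le C'\,t^{m/9+\varepsilon}. \tag{6}$$

*(ii) If $|\hat\varphi(q)|^2\ge c(1+|q|)^{-\beta}$ for some $\beta$, however large, then for large $T$*

$$\frac1T\int_0^T\langle|p|^m\rangle_t\,dt\ge c'\,T^{(m-8)/9-\varepsilon}. \tag{7}$$

With $D_{\rm QL}$, every moment that is finite initially would remain bounded. Equation (7) excludes this for $m>8$.

### Conventions and symmetries

Below, $P$ is large, $\varepsilon$ is small, and $w(x)=(1+x^2)^{1/2}$. A quantity is *polynomial* if it is $O(P^C)$ for some fixed $C$. It is *negligible* if it can be made $O(P^{-A})$ for any prescribed $A$. Constants, truncation orders and window lengths may depend on $A$. For random quantities, both terms refer to $L^r$ norms with arbitrary finite $r$. All times, and the initial value of $\|w\varphi\|+\|p\varphi\|$, are assumed polynomial.

The field $\Phi$ is stationary in $x$ and $t$, so any time can serve as the reference time in (2). Sobolev's inequality on unit cells gives, for each derivative of $V$ and each $\delta>0$,

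$$|\partial^jV(x,t)|\le Z\,[w(x)w(t)]^\delta, \tag{8}$$

where $Z$ has all moments finite. Integration by parts in (2) gives, for every $n$,

$$|\partial^jG(x,t)|\le C_{n,j}\,w(x)^{-n}\qquad\text{if }|x|\ge2k_R|t|\ \text{ or }\ |t|\le1 . \tag{9}$$

The covariance $c_\Phi(x,t)=\int S(k)e^{i(kx-k^2t/2)}dk$ obeys the same bound.

Let $U=U(t,0)$ be the propagator of (1). The operator $\mathbb E[U^*f(p)U]$ commutes with translations, so it is a function $(\mathcal T_tf)(p)$. Therefore

$$\langle f\rangle_t=\int|\hat\varphi(q)|^2\,(\mathcal T_tf)(q)\,dq . \tag{10}$$

The law of the field is invariant under the reversal $\Phi(x,t)\mapsto\bar\Phi(-x,-t)$. The antiunitary map $\psi(x)\mapsto\bar\psi(-x)$ preserves $p$. Together with stationarity, these facts give $\mathcal T_tf=\mathbb E[Uf(p)U^*]$.

Now let $f,h\ge0$ be bounded and integrable. The mean square of the kernel of $f^{1/2}Uh^{1/2}$ depends only on the difference of its arguments. Integrating over either argument gives the same number, so

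$$\int h\,\mathcal T_tf\,dp=\int f\,\mathcal T_th\,dp . \tag{11}$$

### A fast wave outruns the disorder

We compare $\psi$ with an auxiliary wave $u$ whose slow components are absorbed:

$$i\partial_tu=\Big(\frac{p^2}2+V-i\Gamma(p)\Big)u,\qquad \Gamma(p)=\ln(1+e^{v-p}),\qquad u(0)=\varphi . \tag{12}$$

Here $v\ge2k_R$ is polynomial. We have $(v-p)_+\le\Gamma\le e^{v-p}$ and $|\Gamma'|\le\min(1,\Gamma)$. Also,

$$2\int_0^t(u,\Gamma u)\,ds=1-\|u(t)\|^2\le1 . \tag{13}$$

Commuting $x$ and $p$ with the generator and using (8) gives

$$\frac{d}{dt}\|xu\|\le\|pu\|+1,\qquad \frac d{dt}\|pu\|\le Zw(t)\|wu\|^{1/2}.$$

Hence $\|wu\|+\|pu\|$ is polynomial, and the same holds for $\psi$. These bounds are uniform under a smooth spatial cutoff of $V$. Removing the cutoff constructs both evolutions.

Conjugation by $e^{-x}$ leaves $V$ unchanged and replaces $p$ by $p-i$. The function $\Gamma$ is analytic for $|{\rm Im}\,p|<\pi$, and

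$${\rm Im}\Big[\frac{(p-i)^2}2-i\Gamma(p-i)\Big]=-p-\ln|1+e^{v-p+i}|\le-p-(v-p)_+\le-v .$$

The propagator $U_\Gamma$ of (12) therefore satisfies, whatever the real potential,

$$\|e^{-x}U_\Gamma(t,s)e^{x}\|\le e^{-v(t-s)},\qquad t\ge s . \tag{14}$$

**Lemma 1.** *Use $t$ as the reference time in (2), and put $\ell=P^{\varepsilon/2}$. On $|x-x_0|\le2$, the wave $u(t)$ agrees, up to a negligible error in $L^2$, with a function of the noise on $y<x_0+\ell$.*

*Proof.* Define $\Phi^-$ by keeping only this part of the noise. Let $V^-$, $U_\Gamma^-$ and $u^-$ be the corresponding potential, propagator and wave. Then

$$u(t)-u^-(t)=-i\int_0^tU^-_\Gamma(t,s)\,(V-V^-)\,u(s)\,ds .$$

Split the source at $x=x_0+\ell/2-v(t-s)$.

To the left of this point, every omitted $y$ satisfies $y-x>\ell/2+2k_R(t-s)$. By (9), $V-V^-$ is uniformly negligible there.

To the right, the source has polynomial norm, because $V^-$ also obeys (8). By (14), its contribution on $|x-x_0|\le2$ is reduced by the factor $e^{2-\ell/2}$. ∎

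### Observables that depend on the field

For a real symbol $a(x,p,t)$, let ${\rm Op}(a)$ be its Weyl quantization. Its kernel at $(x+z/2,\,x-z/2)$ is

$$\check a(x,z)=\frac1{2\pi}\int a(x,p,t)\,e^{ipz}\,dp .$$

Our symbols are stationary and supported where $p\asymp P$. They are polynomials in translates of $\Phi$, $\bar\Phi$ and their derivatives, or integrals of such polynomials, so they are band-limited in $x$. We write $a\in\mathcal S^\mu$ if

$$\|\partial_x^i\partial_p^ja\|_{L^r}\le C_{ijr}P^{\mu-j(1-\varepsilon)}\qquad\text{for all }i,j,r .$$

The kernel then decays rapidly on the scale $|z|\sim P^{\varepsilon-1}$.

Any stationary random kernel $K$ satisfies the Hilbert–Schmidt identity

$$\mathbb E\|Kw^{-1}\|_{\rm HS}^2=\pi\int\mathbb E|K(z,0)|^2dz . \tag{15}$$

Since $\|wu\|$ is polynomial, a kernel for which (15) is negligible has negligible expectation in the state $u$. We also need a bound that is local in momentum.

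**Lemma 2.** *Let $a\in\mathcal S^\mu$, and let $\gamma$ be $1$ or $\Gamma$. There is a neighbourhood $I$ of the momentum support of $a$, extending a bounded distance beyond it, such that*

$$|\mathbb E(\gamma u,{\rm Op}(a)u)|\le CP^{\mu+2\varepsilon}\,\mathbb E(u,\gamma1_Iu)+\text{negligible}.$$

*Proof.* Take a real Schwartz function $\theta$ with $\theta(0)=1$ and compactly supported Fourier transform. Let $\Lambda$ be a large power of $P$. Replacing $a$ by $\theta(x/\Lambda)a$ causes a negligible error, because the weighted Hilbert–Schmidt norm of the difference is a polynomial times $\Lambda^{-1/2}$.

Two integrations by parts bound the new kernel by $X/(1+P^{2-2\varepsilon}z^2)$, where

$$X=C\int\sup_x|\theta(x/\Lambda)|\,\big(|a|+P^{2-2\varepsilon}|\partial_p^2a|\big)\,dp .$$

Sobolev's inequality on unit cells gives $\|X\|_{L^r}\le C_rP^{\mu+1}\Lambda^{1/r}$ for every $r$. Thus $X\le P^{\mu+1+\varepsilon}$ outside an event of negligible probability. Schur's test then bounds the operator norm by $CP^{\mu+2\varepsilon}$.

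The operator vanishes outside $I$ and changes the momentum by a bounded amount. Split the momentum axis into unit intervals. Since $|\Gamma'|\le\Gamma$, the values of $\gamma$ on coupled intervals are comparable, and Cauchy–Schwarz gives the claim. ∎

The commutator with $V$ multiplies $\check a$ by $V(x+z/2)-V(x-z/2)$. Expand this difference to a high odd order $J$ in $z$. The remainder is negligible by (15), so

$$\frac d{dt}\mathbb E(u,{\rm Op}(a)u)=\mathbb E(u,{\rm Op}(\mathcal La)u)-2\,{\rm Re}\,\mathbb E(\Gamma u,{\rm Op}(a)u)+\text{negligible}. \tag{16}$$

Here $\mathcal L=\mathcal L_0+M$, with $\mathcal L_0=\partial_t+p\partial_x$ and

$$M=\sum_{\substack{j\le J\\ j\text{ odd}}}\frac{i^{j+1}}{2^{j-1}j!}(\partial_x^jV)\,\partial_p^j=-V_x\partial_p+\frac1{24}V_{xxx}\partial_p^3-\cdots .$$

Both $\mathcal L_0$ and $M$ are antisymmetric for the pairing $[a,b]=\int\mathbb E(ab)\,dp$. The operator $M$ maps $\mathcal S^\mu$ into $\mathcal S^{\mu-1+\varepsilon}$. We write $\Pi a=a-\mathbb Ea$.

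### The force that survives

The Wigner moments of the writing beam are

$$\rho_j=g\,\Pi\Big[\Big(\frac{i\partial_{x'}-i\partial_x}2\Big)^j\Phi(x,t)\bar\Phi(x',t)\Big]_{x'=x}.$$

They satisfy $\rho_0=V$ and $\partial_t\rho_j+\partial_x\rho_{j+1}=0$. Hence

$$\mathcal L_0\sum_{j=0}^n\frac{\rho_j}{p^{j+1}}=V_x-\frac{\partial_x\rho_{n+1}}{p^{n+1}} . \tag{17}$$

For a test function $f(p)=f_0(p/P)$, define

$$\chi_f=f'\sum_{j=0}^3\frac{\rho_j}{p^{j+1}}-\frac{f'''}{24}\,\partial_x^2\Big(\frac{\rho_0}p+\frac{\rho_1}{p^2}\Big)+\Pi\Big[\Big(\frac{f'}p\Big)'\frac{V^2}{2p}+\Big(\frac{f'}{p^2}\Big)'\frac{\rho_1V}p\Big]. \tag{18}$$

This symbol has mean zero and belongs to $\mathcal S^{-2}$.

We compute $\mathcal L(f+\chi_f)$ up to $O(P^{-5})$. By (17), $\mathcal L_0$ applied to the first two terms of (18) cancels $Mf$. Next,

$$M\chi_f=-\Big(\frac{f'}p\Big)'VV_x-\Big(\frac{f'}{p^2}\Big)'\rho_1V_x+O(P^{-5}).$$

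Since $\partial_x\rho_1=-V_t$, applying $\mathcal L_0$ to the last term of (18) gives

$$\Big(\frac{f'}p\Big)'\Big(VV_x+\frac{VV_t}p\Big)+\Big(\frac{f'}{p^2}\Big)'(\rho_1V_x-VV_t)+O(P^{-5}).$$

Finally, $(f'/p)'/p-(f'/p^2)'=f'/p^3$. The sum is therefore

$$F_f:=\mathcal L(f+\chi_f)=\frac{f'(p)}{p^3}\,VV_t+r_f . \tag{19}$$

The remainder $r_f$ is a finite sum of terms $f^{(j)}p^{-i}$, with $j\ge1$, $i\ge0$ and $i+j\ge5$, each multiplied by a fixed polynomial in the $\rho_n$ and their derivatives. Thus $r_f\in\mathcal S^{-5}$ and $F_f\in\mathcal S^{-4}$.

Reversal sends $\rho_j(x,t)$ to $\rho_j(-x,-t)$. Each term of $\chi_f$ contains an even number of space-time derivatives of the $\rho_j$, and each term of $F_f$ contains an odd number. Consequently, for all test functions $f$ and $h$,

$$\mathbb EF_f=0,\qquad[\chi_h,F_f]=0 . \tag{20}$$

By Wick's theorem, the covariance of $V^2$ is $4g^4(|c_\Phi|^4+|c_\Phi|^2)$. The covariance of $VV_t$ is therefore

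$$\mathcal C(x,t)=-g^4\,\partial_t^2\big(|c_\Phi|^4+|c_\Phi|^2\big).$$

The integral $\int|c_\Phi|^2dx$ does not depend on $t$. In $\int|c_\Phi|^4dx$, the four wavenumbers have the form $k$, $k+\kappa_1$, $k+\kappa_2$, $k+\kappa_1+\kappa_2$, and the frequency mismatch is $\kappa_1\kappa_2$. It follows that $\int_0^\infty\mathcal C(x,0)\,dx=D_7$.

Put $\tau=P^{\varepsilon-1}$. The decay of $c_\Phi$ then gives, for $p\asymp P$,

$$\int_0^\tau\mathcal C(ps,s)\,ds=\frac{D_7}p+O(P^{-2}). \tag{21}$$

### The Fokker–Planck equation

We now evolve the force (19) for the short time $\tau$. Free evolution acts by $e^{s\mathcal L_0}a=a(x+ps,p,t+s)$, and preserves $\mathcal S^\mu$ uniformly for $s\le\tau$. Define

$$F^{(0)}(s)=e^{s\mathcal L_0}F_f,\qquad F^{(n)}(s)=\int_0^se^{(s-s')\mathcal L_0}\,\Pi M\,F^{(n-1)}(s')\,ds' .$$

Then $F^{(n)}\in\mathcal S^{-4-n(2-2\varepsilon)}$. For a large fixed $n_0$, set

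$$F(s)=\sum_{n\le n_0}F^{(n)}(s),\qquad Y=\int_0^\tau F(s)\,ds,\qquad Lf=\mathbb E(MY).$$

The symbol $Y\in\mathcal S^{-5+\varepsilon}$ has mean zero, and $Lf\in\mathcal S^{-6+2\varepsilon}$ is a deterministic function of $p$. Like $\chi_f$, both vanish outside the support of $f'$.

Up to a negligible term, $dF/ds=(\mathcal L_0+\Pi M)F$. Integration over $s$ gives

$$\mathcal LY=F(\tau)-F_f+Lf+\text{negligible}. \tag{22}$$

**Lemma 3.** *At $(x,t)=(0,0)$, the conditional expectation of $F(\tau)$ given the noise on $y<\ell+1$ is negligible.*

*Proof.* The term $F^{(n)}(\tau)$ is an integral over $0=s_0\le s_1\le\dots\le s_{n+1}=\tau$. Its integrand is a finite sum of expressions

$$\Pi\big(X_1\,\Pi\big(X_2\cdots\Pi(X_n\,\Pi X_{n+1})\big)\big),$$

with polynomially bounded deterministic coefficients. Each $X_i$ is a polynomial in the field and its derivatives at $(ps_i,s_i)$. We used $\mathbb EF_f=0$ to insert the innermost $\Pi$.

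Some gap $s_{i+1}-s_i$ is at least $\tau/(n+1)$. Its spatial length is at least $cP^\varepsilon$, so its midpoint $y_*=p(s_i+s_{i+1})/2$ exceeds $\ell+1$. By (9), up to negligible errors, $X_1,\dots,X_i$ depend only on the noise to the left of $y_*$. The remaining factors depend only on the noise to its right.

The block $\Pi(X_{i+1}\cdots)$ therefore has negligible conditional expectation given the noise on the left. Multiplication by $X_i$ and application of $\Pi$ preserve this property. Repeating the step with $X_{i-1},\dots,X_1$ proves the lemma. ∎

**Lemma 4.** *Uniformly in $p$, $\;Lf=(Df')'+O(P^{-10+11\varepsilon})$.*

*Proof.* Put $\lambda=P^{1-2\varepsilon}$ and $h(p)=\lambda^{-1}h_0((p-p_*)/\lambda)$, where $h_0\in C_c^\infty$ and $p_*\asymp P$. Since $Mh=F_h-\mathcal L\chi_h$, antisymmetry gives

$$\int h\,Lf\,dp=-[Mh,Y]=-[F_h,Y]-[\chi_h,\mathcal LY].$$

Insert (22) in the last term. We have $[\chi_h,F_f]=0$ by (20), and $[\chi_h,Lf]=0$ because $\chi_h$ has mean zero. The term $[\chi_h,F(\tau)]$ is negligible by Lemma 3, since (9) confines the dependence of $\chi_h$ at the origin to the nearby noise. Only $-[F_h,Y]$ remains.

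By (19), $F_h=h'VV_t/p^3+O(\lambda^{-6})$, and its leading term is $O(\lambda^{-5})$. Also,

$$Y-\int_0^\tau e^{s\mathcal L_0}\Big(\frac{f'VV_t}{p^3}\Big)ds\in\mathcal S^{-6+\varepsilon}.$$

The support of $h$ has length $O(\lambda)$. Using (21), we obtain

$$\int h\,Lf\,dp=-\int Dh'f'\,dp+O(\lambda^{-5}P^{-5+\varepsilon}).$$

Thus $\Delta=Lf-(Df')'$ satisfies $\int h\Delta=O(P^{-10+11\varepsilon})$.

Choose $h_0$ with integral one and with moments $1,\dots,n$ equal to zero. Since $\Delta\in\mathcal S^{-6+2\varepsilon}$, Taylor's formula gives

$$\Delta(p_*)=\int h\Delta\,dp+O\big(P^{-6+2\varepsilon-(n+1)\varepsilon}\big).$$

Taking $n$ large completes the proof. ∎

**Proposition.** *Let $f(p)=f_0(p/P)$ with $f_0\in C_c^\infty(0,\infty)$. There is a neighbourhood $I$ of the support of $f'$, extending a bounded distance beyond it, such that for every $\varepsilon>0$*

$$\mathbb E(u,fu)\Big|_0^t=\int_0^t\mathbb E\big(u,\{(Df')'-2\Gamma f\}u\big)\,ds+\mathcal R, \tag{23}$$

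*where, with $N_s=\mathbb E\|1_I(p)u(s)\|^2$,*

$$|\mathcal R|\le CP^{-2+\varepsilon}\Big(N_0+N_t+\int_0^t\mathbb E(u,\Gamma1_Iu)\,ds\Big)+CP^{-10+\varepsilon}\int_0^tN_s\,ds+\text{negligible}.$$

*The constants are uniform when $f_0$ ranges over a bounded set of test functions.*

*Proof.* Apply (16) to $a=f+\chi_f+Y$. By (19) and (22), $\mathcal La=Lf+F(\tau)$ up to a negligible term. Lemma 2 bounds the contributions of $\chi_f+Y\in\mathcal S^{-2}$, and Lemma 4 evaluates $Lf$. After renaming $\varepsilon$, it remains to show that $\mathbb E(u,{\rm Op}(F(\tau))u)$ is negligible.

Write this expectation using the kernel. The part with $|z|>1$ is negligible by (15). The part with $|x|>\Lambda$ is bounded by a polynomial times $\Lambda^{-1/2}$, so it is negligible when $\Lambda$ is a large power of $P$.

Divide the remaining midpoints $x$ into polynomially many unit cells. In the cell centred at $x_0$, Lemma 1 replaces $u$ by a function of the noise on $y<x_0+\ell$. The kernel can then be replaced by its conditional expectation given that noise. This is negligible by Lemma 3. ∎

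## III. Applications to optics

We now remove the absorber and return to the probe beam (1). Negative momenta are covered by reflection, which replaces $S(k)$ by $S(-k)$ and leaves $D_7$ unchanged.

### Spreading of a fast beam

**Lemma 5.** *Suppose that $\varphi$ has momenta in $[P/2,2P]$ and $\|w\varphi\|\le C$. Take $v=2k_R$ and $t\le P^{9-\delta}$. Then $\mathbb E\|\psi(t)-u(t)\|^2$ is negligible, and so is the mean weight of $\psi(t)$ outside $[P/4,4P]$.*

*Proof.* Choose cutoffs $0\le f_j\le1$, $j=1,\dots,n$, smooth on the scale $P$ and supported in $[P/4,4P]$. Let $f_1=1$ on $[P/2,2P]$, and let $f_{j+1}=1$ on a neighbourhood of width $\asymp P$ around the support of $f_j$. Put

$$e_j=\sup_{s\le t}\big\{1-\mathbb E(u(s),f_ju(s))\big\}.$$

When (23) is applied to $f_{j+1}$, we have $N_s\le e_j$, and $\Gamma$ is negligible on the relevant momenta. Hence

$$e_{j+1}\le C(P^{-2+\varepsilon}+P^{-\delta})\,e_j+\text{negligible}.$$

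For large $n$, $e_n$ is negligible. By (13), so is $\int_0^t\mathbb E(u,\Gamma u)\,ds$.

Now $\frac d{dt}(\psi,u)=-(\psi,\Gamma u)$, and $(\psi,\Gamma\psi)$ is polynomial. Cauchy–Schwarz shows that $1-\mathbb E\,{\rm Re}(\psi,u)$ is negligible. The bound $\|\psi-u\|^2\le2-2\,{\rm Re}(\psi,u)$ gives both claims. ∎

Equation (4) follows from Lemma 5 and (23).

The next estimate applies also to beams that slow down or reverse direction. Suppose that $\varphi$ has momenta in $|q|\le R$, that $\|w\varphi\|\le C$, and that $t\le R^{9-\delta}$. We claim that, for every $A$,

$$\langle1_{|p|>4R}\rangle_t\le C_AR^{-A}. \tag{24}$$

Let $\zeta(p)$ be a smooth cutoff, equal to zero for $|p|\le R$ and to one for $|p|\ge3R/2$. Then

$$\zeta\psi(t)=-i\int_0^tU(t,s)\,[\zeta,V(s)]\,\psi(s)\,ds .$$

The potential changes the momentum by at most $2k_R$. For large $R$ we therefore have $[\zeta,V]=\xi(p)[\zeta,V]$, with a smooth cutoff $\xi$ supported in $R/2\le|p|\le2R$. Thus

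$$\|1_{|p|>4R}\psi(t)\|\le\int_0^t\|1_{|p|>4R}U(t,s)\,\xi\,w^{-2/3}\|_{\rm HS}\;\|w^{2/3}[\zeta,V]\psi(s)\|\,ds .$$

The second factor is polynomial in $R$, by (8). The mean square of the first is $C\int\xi^2\,\mathcal T_{t-s}1_{|p|>4R}\,dq$. This is negligible by (10) and Lemma 5, applied to the positive and negative parts of the spectrum $\xi^2$. Cauchy–Schwarz proves (24), because the left side is at most one and so bounds its own square.

To obtain (5), apply (4) to $(p/P-1)^2$ times a cutoff equal to one on $[P/4,4P]$. Lemma 5 and (24) show that the cutoff has a negligible effect. Therefore

$$\langle(p-P)^2\rangle_t=\int_0^t\big\langle\{2D(p)+2D'(p)(p-P)\}1_{[P/4,4P]}\big\rangle_s\,ds+O(P^\varepsilon+tP^{-8+\varepsilon}).$$

This first gives $\langle|p-P|\rangle_s=O(P^{1-\delta/2})$. The integrand is then $2D(P)+O(P^{-7-\delta/2})$. Taking $\varepsilon<\delta$ completes the proof of Theorem 1.

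### The upper bound at long times

For $Q=1,2,4,\dots$, take normalized packets $\hat\varphi_Q(q)=cQ^{-1/2}b(q/Q)$. Here $b$ is smooth, equals one on $[-1,1]$ and is supported in $[-2,2]$.

Summing (24) over dyadic $R\ge\max(2Q,\,t^{1/(9-\delta)})$ bounds the $m$-th moment for $\varphi_Q$ by $C(Q^m+t^{m/(9-\delta)})$. The hypothesis of Theorem 2(i) implies

$$|\hat\varphi|^2\le C\sum_QQ^{1-\alpha}|\hat\varphi_Q|^2 .$$

By (10) we may add the bounds, and the sum converges for $\alpha>m+1$. This proves (6).

If $\alpha>3$ and $x\varphi\in L^2$, integration of the velocity gives

$$\langle p^2\rangle_t=O(t^{2/9+\varepsilon}),\qquad\langle x^2\rangle_t=O(t^{20/9+\varepsilon}). \tag{25}$$

These bounds include Gaussian input beams. They exclude the generic exponents $2/5$ and $12/5$.

### Absence of saturation

We first show that a fast beam slows down. The symmetry (11) then shows that slow components are accelerated.

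Start with a smooth packet of momenta in $[P,2P]$ and with $|\hat\varphi|^2\le C/P$. Choose $v=P^\eta$, with $\eta>0$ small, and $T=C_1P^9$. The constant $C_1$ is fixed below.

*The auxiliary wave is absorbed.* Let $f\ge0$ equal $p$ on $[v/2,P^B]$, where $B\ge2$. Cut it off smoothly so that it is supported in $[v/4,2P^B]$. Split $f$ into dyadic pieces, and apply (23) to each piece at its own scale $R$. This is allowed because $P$ is polynomial in every such $R$.

On $[v/2,P^B]$ we have $(Df')'=-7D_7p^{-8}$. The errors are controlled as follows.

- The errors $O(p^{-9+\varepsilon})$ on this interval are absorbed by the negative main term.
- Momenta below $v/2$ contribute $O(1)$ by (13), since $\Gamma\ge1$ there.
- Momenta above $P^B$ contribute $O(TP^{-8B})$.
- The remaining errors sum to $\sum_RO(R^{-1+\varepsilon})=o(1)$.

Dropping the nonpositive term $-2\Gamma f$, we find for $t\le T$ and large $P$

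$$\mathbb E(u(t),fu(t))+6D_7\int_0^t\mathbb E\big(u,p^{-8}1_{[v/2,P^B]}u\big)\,ds\le3P . \tag{26}$$

Divide the momentum axis at $v/2$, $24P$ and $P^B$. The mean weight of $u$ in each region, integrated over $[0,T]$, is bounded as follows.

- Below $v/2$ it is at most $1$, by (13).
- Between $v/2$ and $24P$ it is at most $CP^9$, by the second term of (26).
- Between $24P$ and $P^B$ it is at most $T/8$, by the first term of (26).
- Above $P^B$ it is $o(T)$ for large $B$, because $\|pu\|$ is polynomial.

Since $\|u\|$ decreases, a sufficiently large $C_1$ gives

$$\mathbb E\|u(T)\|^2\le\tfrac14 . \tag{27}$$

*The true wave visits low momenta.* Let $0\le\vartheta(p)\le1$ be smooth, equal to zero for $p\le-1$ and to one for $p\ge0$. Then

$$\frac d{dt}(\psi,\vartheta u)=i(\psi,[V,\vartheta]u)-(\psi,\vartheta\Gamma u).$$

The overlap starts at one. By (27), its mean modulus at time $T$ is at most $1/2$.

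In the first term, replace $V$ by $\theta(x/\Lambda)V$, as in Lemma 2. This causes a negligible error. The new potential is bounded by $P^\eta$ outside an event of negligible probability. Its commutator with $\vartheta$ involves only $|p|\le2k_R+2$, where $\Gamma\ge1$.

In the second term, use $\vartheta\Gamma\le2v\,1_{|p|\le2v}+e^{-v}$. Cauchy–Schwarz and (13) now give

$$\frac12\le CP^\eta\Big(\int_0^T\langle1_{|p|\le2v}\rangle_s\,ds\Big)^{1/2}+\text{negligible}.$$

*Reversal.* Equations (10) and (11), together with $|\hat\varphi|^2\le C/P$, turn this into

$$\int_0^Tds\int_{|q|\le2v}\big(\mathcal T_s1_{[P,2P]}\big)(q)\,dq\ge cP^{1-2\eta}. \tag{28}$$

This inequality no longer involves the initial packet. A beam satisfying the hypothesis of Theorem 2(ii) has spectral density at least $cP^{-\beta\eta}$ on $|q|\le2v$. For that beam, (10) and (28) give

$$\frac1T\int_0^T\langle|p|^m\rangle_s\,ds\ge c\,P^{\,m-8-(\beta+2)\eta}.$$

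Since $T=C_1P^9$ and $\eta$ is arbitrarily small, this proves (7).

### Size of the effect

For smooth spectra approaching the flat spectrum on $[-k_R,k_R]$ used in [7], the $k$ integral in (3) tends to $(2k_R-|\kappa_1|-|\kappa_2|)_+/(2k_R)^4$. Therefore

$$D_7\longrightarrow\frac{8\pi}{315}\,g^4k_R^3 . \tag{29}$$

The time $P^9/D_7$ exceeds the quasilinear filling time $k_R^2/g^2$ by a factor of order $(k_R^2/g)^2(P/k_R)^9$. A weak potential should thus produce a very long plateau, consistent with the simulations in [7,8].

The medium in [2] also has a saturable response, which (1) neglects. If a term $g_2|\Phi|^4$ is added to $V$, the quasilinear formula assigns it the coefficient $4g_2^2g^{-4}D_7|p|^{-3}$. As an estimate, the $p^{-7}$ law should then dominate for $\max(k_R^2,|g|)\ll p^2\ll g^2/|g_2|$.

## IV. Summary and Discussion

The absence of first-order resonances does not stop momentum diffusion in an optically induced potential. The conservation laws of the writing beam remove the force that is linear in $V$, but leave the force $VV_t/p^3$. Its correlations give $D(p)=D_7|p|^{-7}$, with the positive constant (3).

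We proved this law for the paraxial wave equation at arbitrary fixed coupling, and derived upper and lower bounds at long times. For power-law spectra, the two growth exponents of $\langle|p|^m\rangle$, divided by $m$, both tend to $1/9$. The linear optical potential therefore belongs to a power-law class, contrary to its classification in [7,8].

The results have definite limits. They concern infinitely many plane waves and a spectrum with smooth edges. We make no claim about infinite times with finitely many waves. The ray equations give the same formal coefficient, but Lemma 1 uses the linearity of the wave equation, so the proof does not cover rays. The lower bound requires an initial spectral tail and shows growth only for $m>8$.

If the Fokker–Planck description remains valid through repeated returns to low momentum, the limiting distribution is proportional to $\exp[-|p|^9/(81D_7t)]$, and $\langle p^2\rangle\asymp t^{2/9}$. We have proved only the upper half of this last law, up to a factor $t^\varepsilon$. The lower half requires control of a beam that reverses direction and crosses the same writing waves again.
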